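\documentclass[envcountsame, runningheads]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{framed}

\begin{document}
\title{A Linear Bound on the Domination-Packing Ratio of Graphs Excluding a Clique Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Domination and Packing in Graphs Excluding a Clique Minor}
\institute{}
\maketitle

\begin{abstract}
The domination number $\gamma(G)$ of a graph $G$ is the smallest number of vertices that meet all the closed neighborhoods of $G$. The packing number $\rho(G)$ is the largest number of pairwise disjoint closed neighborhoods.

The ratio $\gamma(G)/\rho(G)$ is unbounded in general, but is bounded when $G$ has no $K_t$ minor. We determine how its maximum grows with $t$:
\begin{itemize}
\item A theorem of B\"ohme and Mohar [Electron. J. Combin. 2003] bounds the ratio by $O(t^2)$, and the later bounds in terms of edge density or coloring numbers do not go below $t\sqrt{\log t}$. We show that $\gamma(G)\le 1500\,t\,\rho(G)$ for all large $t$. This is optimal up to the constant, since the ratio can be as large as $\lfloor t/2\rfloor$.

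\item The bound remains true when each closed neighborhood is replaced by an arbitrary nonempty subset of it. This gives linear bounds for total domination versus open packing, and for transversals versus matchings in hypergraphs whose incidence graph has no $K_t$ minor. These too are optimal up to the constant.

\item Bousquet et al. [Combinatorica 2021] showed that the fractional packing number is $O(t\sqrt{\log t})\,\rho(G)$. We improve this to $O(t)\,\rho(G)$.
\end{itemize}
\end{abstract}

\section{Introduction}
A \emph{dominating set} of a graph is a set of vertices that meets the closed neighborhood of every vertex. A \emph{packing} is a set of vertices whose closed neighborhoods are pairwise disjoint, that is, a set of vertices at pairwise distance at least 3. The corresponding optimization problems have dual linear programming relaxations. A dominating set needs a separate vertex for each member of a packing, so a large packing certifies that a given dominating set is close to optimal. This leads to the question of which graphs always have such a certificate.

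The two optima are equal for trees \cite{MM75} and for strongly chordal graphs \cite{Farber}. Their ratio is unbounded for split graphs and for 3-degenerate graphs, and is at most $k$ for graphs of treewidth $k\ge1$; see Bonamy, Csik\'os, Gujgiczer and Yuditsky \cite{BCGY}. For planar graphs, the upper bound on the ratio has recently been lowered to 10 \cite{BCGY}, to 7 \cite{DG} and to 5 \cite{CvB}. This paper is about graphs that exclude a clique as a minor.

\begin{definition}[Domination-Packing Ratio]
Let $\gamma(G)$ be the minimum size of a dominating set of $G$, and let $\rho(G)$ be the maximum size of a packing of $G$. We denote by $c_t$ the supremum of $\gamma(G)/\rho(G)$ over all nonempty graphs $G$ with no $K_t$ minor.
\end{definition}

B\"ohme and Mohar \cite{BM} proved that $\gamma(G)\le(4r+(q-1)(r+1))\rho(G)$ when $G$ has no $K_{q,r}$ minor. As $K_t$ is a minor of $K_{t-1,t-1}$, this gives $c_t\le t^2+2t-4$. Dvo\v{r}\'ak \cite{Dvorak} bounded the ratio by the square of the weak 2-coloring number, and it is also bounded by the strong 2-coloring number \cite[Appendix B]{scol}. Bousquet et al. \cite{balls} proved a bound for balls of arbitrary radii, with a constant exponential in $t$. They also showed that the fractional packing number is at most $\mathrm{e}\,d\,\rho(G)$, where $d$ is the largest average degree of a minor of $G$. Cames van Batenburg \cite{CvB} drew attention to the size of the constant in \cite{balls}, and asked for the value of $c_5$.

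None of these bounds is linear in $t$. A graph with no $K_t$ minor can have average degree of order $t\sqrt{\log t}$ \cite{Kostochka,Thomason01}, and its coloring numbers are then at least of this order. The same barrier stood for a long time in the study of the chromatic number, where a linear bound was found only in 2026 (see \cite{GX} for an account). For the independence number it was overcome early: Duchet and Meyniel \cite{DM} showed that an $n$-vertex graph with no $K_t$ minor has an independent set of size at least $n/2t$.

Our result is best stated for the following generalization of closed neighborhoods.

\begin{definition}[Star System]
A \emph{star system} in a graph $G$ consists of a set $T\subseteq V(G)$ of \emph{targets} and a nonempty set $A_x\subseteq N[x]$ for each $x\in T$.

For $X\subseteq T$, we denote by $\tau(X)$ the minimum size of a set of vertices that meets $A_x$ for all $x\in X$. We denote by $\nu(X)$ the maximum size of a set $P\subseteq X$ such that the sets $A_x$, $x\in P$, are pairwise disjoint.
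\end{definition}
If $T=V(G)$ and $A_x=N[x]$ for all $x$, then $\tau(T)=\gamma(G)$ and $\nu(T)=\rho(G)$. The device of dominating only a prescribed set of vertices is used in \cite{BCGY,DG,CvB}.

\subsection{Our Results and Discussion}
We show that $c_t=\Theta(t)$. In more detail, the results are as follows.

\begin{enumerate}
\item In Section \ref{sec:upper}, we prove that $\tau(T)\le1500\,t\,\nu(T)$ for every star system in a graph with no $K_t$ minor, provided that $t$ is large enough.

The starting point is the method of Duchet and Meyniel \cite{DM}, who build a clique minor by repeatedly removing a small connected dominating set. Abel et al. \cite{Abel} used a version of it with packings to construct conflict-free colorings. In our setting, the method gives connected sets that are only at distance 2 from each other, and one intermediate vertex may be needed by many pairs of these sets. For the same reason, bounds on the chromatic number do not apply directly: the intersection graph of the sets $A_x$ can contain arbitrarily large cliques.

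The main new ingredient is Theorem \ref{thm:technical}, which deals with this competition for intermediate vertices. It says that if $\nu$ is small and every vertex lies in at most $r$ of the sets, then there are only $O(t\,r^{2/3}\nu)$ sets. Since the exponent $2/3$ is less than 1, the costs of the successive stages of the greedy covering algorithm form a geometric series.

Some of the other steps follow known patterns. The treatment of small and large $\nu$ by separate arguments is in the spirit of the reduction of Delcourt and Postle \cite{DP}. The sampling in Lemma \ref{lem:large} is that of Clarkson and Shor \cite{CS}, and is also used in \cite{balls}. The rest of that lemma is a simple case of the fact that very unbalanced bipartite graphs need only linear degree to force a clique minor \cite{NP}.

\item In Section \ref{sec:appl}, we deduce bounds linear in $t$ for domination, for total domination, for hypergraph transversals, and for the integrality gaps of the associated linear programs. The hypergraph statement contains the theorem of Duchet and Meyniel, up to the constant.

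\item In Section \ref{sec:lower}, we show that $c_t\ge\lfloor t/2\rfloor$. The same example works for total domination and for hypergraphs.

We have not optimized the constant 1500, and it would be interesting to know whether $c_t/t$ has a limit. Our proof is asymptotic. It gives no improvement for small $t$, and so does not address the value of $c_5$ or the ratio for planar graphs.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}
All graphs are finite and simple. The open and closed neighborhoods of a vertex $v$ in $G$ are denoted $N(v)$ and $N[v]$. A set of vertices is \emph{connected} if it induces a connected subgraph, and two disjoint sets are \emph{adjacent} if some edge joins them. Thus $G$ has a $K_t$ minor exactly when it has $t$ pairwise disjoint, pairwise adjacent connected sets. We write $[q]$ for $\{1,\dots,q\}$.

Given a star system, its \emph{conflict graph} $H$ has vertex set $T$, and distinct targets $x,y$ are adjacent in $H$ if $A_x\cap A_y\ne\emptyset$. So $\nu(X)$ is the independence number of $H[X]$. For each edge $xy$ of $H$, we fix a vertex of $A_x\cap A_y$ and call it the \emph{label} of $xy$. The \emph{load} of a vertex $v$ in $X\subseteq T$ is the number of $x\in X$ with $v\in A_x$. We say that a set of vertices \emph{hits} a target $x$ if it meets $A_x$.

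We use three standard results.

\begin{theorem}[Kostochka \cite{Kostochka}, Thomason \cite{Thomason84}]\label{thm:density}
There is a constant $c$ such that, for all $t\ge2$, every $n$-vertex graph with no $K_t$ minor has at most $c\,t\sqrt{\log t}\cdot n$ edges.
\end{theorem}

\begin{theorem}[Lov\'asz Local Lemma, see \cite{AS}]\label{thm:lll}
Consider finitely many events, each of which has probability at most $p$ and is mutually independent of all but at most $D$ of the others. If $\mathrm{e}\,p\,(D+1)\le1$, then with positive probability none of the events occurs.
\end{theorem}

\begin{theorem}[Chernoff Bounds, see \cite{JLR}]\label{thm:chernoff}
Let $W$ be a binomial random variable with mean $\mu$. Then $\Pr[W\le\mu/2]\le \mathrm{e}^{-\mu/8}$, and $\Pr[W\ge2\mu']\le \mathrm{e}^{-\mu'/3}$ for every $\mu'\ge\mu$.
\end{theorem}

\section{Upper Bound}\label{sec:upper}

\begin{theorem}[Main Result]\label{thm:main}
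There is a constant $t_0$ such that the following holds for all $t\ge t_0$. If $G$ has no $K_t$ minor, then every star system in $G$ satisfies $\tau(T)\le1500\,t\,\nu(T)$.
\end{theorem}

In this section, we fix such a graph $G$ and a star system in it, and we assume that $t$ is larger than a suitable absolute constant. The first two lemmas reduce the problem to counting targets in sets where all loads are bounded.

\begin{lemma}\label{lem:kernel}
For every $X\subseteq T$, there is a set $Y\subseteq X$ such that $|Y|\le t^8\nu(X)$ and $\tau(X)\le t\,\nu(X)+\tau(Y)$.
\end{lemma}
\begin{proof}
Let $d=t^{3/2}$ and $L=20d^2$. By Theorem \ref{thm:density}, every $n$-vertex minor of $G$ has at most $dn$ edges.

Consider a nonempty set $Z\subseteq T$. Call a vertex \emph{heavy} if its load in $Z$ is at least $L$, and \emph{light} otherwise. Two distinct targets $x,y\in Z$ are \emph{partners} if $A_x\cap A_y$ contains a light vertex. We claim that
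\begin{quote}
$(*)$ some $x\in Z$ has fewer than $t$ heavy vertices in $A_x$, and has fewer than $t^8-1$ partners.
\end{quote}

Let $V^+$ be the set of heavy vertices. Each of them has at least $L-1$ neighbors in $Z$. Summing degrees in $G[V^+\cup Z]$, we get $(L-1)|V^+|\le2d(|V^+|+|Z|)$, and hence $|V^+|\le|Z|/(8d)$.

Let $Z_1$ be the set of members of $Z\setminus V^+$ that have at least $t$ neighbors in $V^+$. We build a graph $F$ on $V^+$, starting with no edges. For each $x\in Z_1$ in turn, we add an edge between two neighbors of $x$ that are not yet adjacent in $F$. At all times $F$ is a minor of $G$, so it has no clique of size $t$, and such a pair exists. Hence $|Z_1|=|E(F)|\le d|V^+|\le|Z|/8$. It follows that at least $3|Z|/4$ members $x$ of $Z$ lie outside $V^+\cup Z_1$. For each of them, $A_x$ has fewer than $t$ heavy vertices.

Next, choose a maximal collection of pairs $\{x,y\}\subseteq Z$, together with distinct light vertices $v_{xy}\in(A_x\cap A_y)\setminus Z$. The chosen pairs are the edges of a minor of $G$ on $Z$, so the set $W$ of the vertices $v_{xy}$ has size at most $d|Z|$. By maximality, any two partners share a light vertex that belongs to $W\cup Z$. A light vertex is shared by fewer than $L^2/2$ pairs. So a member of $Z$ has at most $(d+1)L^2$ partners on average, and at least half of the members have at most $2(d+1)L^2=O(t^{15/2})$ partners. This proves $(*)$.

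Now start with $Z=X$ and $D=Y=\emptyset$, and repeat the following while $Z\neq\emptyset$. Choose $x$ as in $(*)$. Add the heavy vertices of $A_x$ to $D$, and add $x$ and its partners to $Y$. Then delete $x$ and all its $H$-neighbors from $Z$. The chosen targets are independent in $H$, so there are at most $\nu(X)$ rounds. Hence $|D|\le t\,\nu(X)$ and $|Y|\le t^8\nu(X)$. Every deleted target is in $Y$ or is hit by $D$.
\qed
\end{proof}

The next lemma is the usual analysis of greedy covering \cite{Lovasz}.

\begin{lemma}\label{lem:greedy}
Let $Y\subseteq T$ be nonempty and let $q=\lfloor\log_2|Y|\rfloor$. There are sets $Y_0,\dots,Y_q\subseteq Y$ such that all loads in $Y_i$ are at most $2^{i+1}$, and $\tau(Y)\le\sum_{i=0}^q|Y_i|/2^i$.
\end{lemma}
\begin{proof}
Repeatedly pick a vertex that hits the largest number of targets of $Y$ not yet hit. A pick has \emph{level} $i$ if this number lies in $[2^i,2^{i+1})$. Let $Y_i$ be the set of targets first hit by a pick of level $i$. There are at most $|Y_i|/2^i$ picks of level $i$. Just before the first of them, no member of $Y_i$ has been hit, so every load in $Y_i$ is less than $2^{i+1}$.
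\qed
\end{proof}

We now apply the method of Duchet and Meyniel to the conflict graph.

\begin{definition}[Surrounded Set]
A set $X\subseteq T$ is \emph{surrounded} if $G$ has pairwise disjoint connected sets $S_1,\dots,S_{2t}$ such that the following hold for all $x\in X$ and $i\in[2t]$:
\begin{description}
\item[S1.] The set $\{x\}\cup A_x$ is disjoint from $S_i$.
\item[S2.] Some vertex of $A_x$ has a neighbor in $S_i$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:peel}
Suppose that $T\ne\emptyset$ and $\lambda=\tau(T)/\nu(T)>16t$. Then there is a nonempty surrounded set $X$ with $\tau(X)/\nu(X)\ge\lambda-16t$.
\end{lemma}
\begin{proof}
We describe one round, applied to a nonempty set $Z\subseteq T$ whose ratio $\kappa=\tau(Z)/\nu(Z)$ exceeds 8. Both $\tau$ and $\nu$ are additive over the components of $H[Z]$. So some component, with vertex set $C$, satisfies $\tau(C)\ge\kappa\,\nu(C)$.

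Start with $P=Q=\{p\}$ for an arbitrary $p\in C$. As long as $P$ does not dominate $H[C]$, there is a path $p'xy$ in $H[C]$ such that $p'\in P$ and $y$ is at distance 2 from $P$. Add $y$ to $P$, and add $x$ and $y$ to $Q$. At the end, $P$ is an independent dominating set of $H[C]$, the graph $H[Q]$ is connected, and $|Q|\le2|P|\le2\nu(C)$. Let $S$ consist of $Q$ and the labels of the edges of a spanning tree of $H[Q]$. Then $S$ is connected in $G$, and $|S|\le4\nu(C)$.

Let $Z'$ be the set of all $x\in C$ such that $\{x\}\cup A_x$ is disjoint from $S$. The targets in $C\setminus Z'$ are hit by $S$ together with one vertex of $A_x$ for each $x\in C\cap S$. Hence
$$\tau(Z')\ge\tau(C)-2|S|\ge(\kappa-8)\,\nu(C).$$
So $Z'$ is nonempty and $\tau(Z')/\nu(Z')\ge\kappa-8$. Each $x\in Z'$ has an $H$-neighbor $p'\in P$. The label of $xp'$ lies in $A_x$, and so is outside $S$. It is therefore a neighbor of $p'\in S$.

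We perform $2t$ rounds, starting from $T$ and replacing $Z$ by $Z'$ each time. Let $S_1,\dots,S_{2t}$ be the sets $S$ of these rounds, and let $X$ be the last set $Z'$. The set $S$ of a round is contained in $\bigcup_{x\in Z}(\{x\}\cup A_x)$, so it is disjoint from the sets of the earlier rounds. Conditions S1 and S2 were verified above.
\qed
\end{proof}

For surrounded sets, a bound with a logarithmic loss is easy to obtain. It will be enough when $\nu$ is large, because it does not depend on $\nu$.

\begin{lemma}\label{lem:large}
If $Y$ is surrounded and all loads in $Y$ are at most $r$, where $r\ge1$, then $|Y|<64\,r\,t\ln t$.
\end{lemma}
\begin{proof}
Suppose not. For $x\in Y$ and $i\in[2t]$, fix a vertex $w(x,i)\in A_x$ that has a neighbor in $S_i$. Select each member of $Y$ independently with probability $p=1/(16r)$. A pair $(x,i)$, with $x$ selected, is \emph{bad} if $w(x,i)\in\{y\}\cup A_y$ for some selected $y\ne x$. It is \emph{good} otherwise. There are at most $r$ candidates for $y$. So, given that $x$ is selected, $(x,i)$ is bad with probability at most $1/16$.

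Let $n$ be the number of selected targets and $b$ the number of bad pairs. The expectation of $n-4b/t$ is at least $p|Y|/2\ge2t\ln t$. We fix an outcome with $n-4b/t\ge2t\ln t$. Then $n\ge2t\ln t$ and $b<tn/4$. So at least $t$ of the $2t$ indices occur in at most $n/4$ bad pairs each. We may assume that $1,\dots,t$ are such indices.

For each selected $x$, let $B_x$ consist of $x$ and the vertices $w(x,i)$ for which $(x,i)$ is good. The sets $B_x$ are connected. They are pairwise disjoint by the definition of a good pair, and they are disjoint from every $S_i$ by S1.

Each selected $x$ now picks $i\in[t]$ uniformly and independently. If $(x,i)$ is good, we merge $B_x$ into $S_i$, which keeps that set connected. For distinct $i,j\in[t]$, there are at least $n/2$ targets $x$ such that both $(x,i)$ and $(x,j)$ are good. If one of them picks $i$ or $j$, then the enlarged sets $S_i$ and $S_j$ are adjacent. This fails with probability at most $(1-2/t)^{n/2}\le \mathrm{e}^{-n/t}\le t^{-2}$. By the union bound, $G$ has a $K_t$ minor, a contradiction.
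\qed
\end{proof}

When $\nu$ is small, we cannot afford the logarithm, and we also need a sublinear dependence on $r$.

\begin{theorem}[Technical Result]\label{thm:technical}
Let $k$ and $r$ be integers with $1\le k\le t^{1/10}$ and $2\le r\le t^{1/10}$. Let $X\subseteq T$ satisfy $\nu(X)\le k$, and suppose that the label of every edge of $H[X]$ has load at most $r$ in $X$. Then $|X|\le192\,t\,r^{2/3}k$.
\end{theorem}

We postpone the proof to Section \ref{sec:technical}. Larger loads are handled by sampling.

\begin{corollary}\label{cor:sample}
Let $R=\lfloor t^{1/10}\rfloor$, let $k$ be an integer with $1\le k\le R$, and let $r>R$. If $X\subseteq T$ satisfies $\nu(X)\le k$ and $|X|\le t^9$, and all loads in $X$ are at most $r$, then $|X|\le768\,t\,r\,R^{-1/3}k$.
\end{corollary}
\begin{proof}
Suppose not, and select each member of $X$ independently with probability $R/(2r)$. The expected size of the sample exceeds $384\,t\,R^{2/3}k$. The edges of $H[X]$ have at most $t^{18}$ labels, and each label has expected load at most $R/2$ in the sample. By Theorem \ref{thm:chernoff}, with probability at least $1-\mathrm{e}^{-t}-t^{18}\mathrm{e}^{-R/6}>0$, the sample has more than $192\,t\,R^{2/3}k$ members and all these labels have load at most $R$ in it. This contradicts Theorem \ref{thm:technical}.
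\qed
\end{proof}

We can now put the pieces together.

\begin{proof}[of Theorem \ref{thm:main}]
We may assume that $T\ne\emptyset$ and $\tau(T)>16t\,\nu(T)$. Let $X$ be given by Lemma \ref{lem:peel}, and let $k=\nu(X)$. It suffices to show that $\tau(X)\le1480\,tk$. Apply Lemma \ref{lem:kernel} to $X$. We may assume that the resulting set $Y$ is nonempty, and apply Lemma \ref{lem:greedy} to it. This gives
\begin{equation}\label{eq:levels}
\tau(X)\le tk+\sum_{i=0}^{q}\frac{|Y_i|}{2^i},\qquad q\le\log_2(t^8k),
\end{equation}
where $Y_i\subseteq X$, $|Y_i|\le t^8k$, and all loads in $Y_i$ are at most $2^{i+1}$.

\medskip
\noindent\textbf{Case 1:} $k>t^{1/10}$. Each $Y_i$ is surrounded. By Lemma \ref{lem:large}, each term of the sum in (\ref{eq:levels}) is at most $128\,t\ln t$. Since $t<k^{10}$, we have $128(q+1)\ln t=O(\log^2k)$, which is at most $k$ because $k$ is large. Hence $\tau(X)\le2tk$.

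\medskip
\noindent\textbf{Case 2:} $k\le t^{1/10}$. Let $R=\lfloor t^{1/10}\rfloor$. By Theorem \ref{thm:technical}, the terms with $2^{i+1}\le R$ add up to at most
$$384\,tk\sum_{i\ge0}2^{-(i+1)/3}=\frac{384\,tk}{2^{1/3}-1}<1478\,tk.$$
By Corollary \ref{cor:sample}, each of the other terms is at most $1536\,R^{-1/3}tk$. There are $O(\log t)$ of them, so they add up to at most $tk$. Hence $\tau(X)\le1480\,tk$.
\qed
\end{proof}

\subsection{Proof of Theorem \ref{thm:technical}}\label{sec:technical}
Let $s=\lceil3r^{2/3}\rceil$ and $m=12st$. Since $s\le4r^{2/3}$, it is enough to derive a contradiction from $|X|\ge4mk$. The hypotheses pass to subsets of $X$, so we may assume that $n=|X|=4mk$. Note that $s\le4t^{1/15}$ and $n\le192\,t^{7/6}$. Note also that a vertex is the label of at most $\binom r2$ edges of $H[X]$.

The proof has three steps. We first find $m$ disjoint connected sets of $G$, almost every two of which have a common neighbor. We then group them into $12t$ blocks of $s$ sets each. Finally, we distribute the common neighbors among the blocks to get a $K_t$ minor.

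\medskip
\noindent\textbf{Step 1: Algorithm.}
We construct sets $Q_1,\dots,Q_m\subseteq X$ one after another, each with a tree of $H$ that spans it. We maintain a nonempty set $Z\subseteq X$ of active targets, and a set $U\subseteq V(G)$ of \emph{spent} vertices. Initially $Z=U=X$. An edge of $H[X]$ is \emph{blocked} if its label is spent, and \emph{open} otherwise. After $j$ sets have been constructed, the following will hold.

\begin{framed}
\begin{description}
\item[Invariant 1.] The sets $Q_1,\dots,Q_j,Z$ are pairwise disjoint, and $|Q_i|\le2k$ for all $i\le j$.
\item[Invariant 2.] The labels of the tree edges lie outside $X$, and no vertex is a label in two different trees. The set $U$ consists of $X$ and these labels.
\item[Invariant 3.] For all $i\le j$, every member of $Q_{i+1}\cup\dots\cup Q_j\cup Z$ has an $H$-neighbor in $Q_i$.
\end{description}
\end{framed}

By Invariants 1 and 2, we always have $|U|\le n+2km=3n/2$. A blocked edge remains blocked. Therefore,
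\begin{equation}\label{eq:blocked}
\text{at most $nr^2$ edges are ever blocked.}
\end{equation}
As long as $j<m$, we perform the following iteration.

\begin{framed}
\noindent\textbf{Rule 1 (Clean).} If some member of $Z$ is incident with at least $\sqrt t$ blocked edges, delete it from $Z$ and end the iteration.

\medskip
\noindent Otherwise, start with $P=Q=\{p\}$ for an arbitrary $p\in Z$. Let $Y$ always denote the set of members of $Z\setminus P$ that have no $H$-neighbor in $P$. While there is a path $p'xy$ of two open edges with $p'\in P$, $x\in Z$ and $y\in Y$, add $y$ to $P$, and add $x$ and $y$ to $Q$. When no such path is left, apply Rule 2 or Rule 3.

\medskip
\noindent\textbf{Rule 2 (Build).} If $Y=\emptyset$, let $Q_{j+1}=Q$, and choose a spanning tree of $H[Q]$ consisting of open edges. Add its labels to $U$, and delete $Q$ from $Z$.

\medskip
\noindent\textbf{Rule 3 (Split).} If $Y\ne\emptyset$, let $I$ be a maximum independent set of $H[Y]$. Let $Y'$ consist of $P$ and those members of $Z$ that are joined to $P$ by an open edge and have no $H$-neighbor in $I$. Replace $Z$ by whichever of $Y$ and $Y'$ has the larger value of $|\cdot|/\nu(\cdot)$.
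\end{framed}

The set $P$ is independent in $H$, the set $Q$ is connected by open edges, and $|Q|\le2|P|\le2\nu(Z)$. In Rule 2, the set $P$ dominates $H[Z]$. So the rules maintain the invariants. It remains to show that $Z$ never becomes empty and that $j$ reaches $m$. For this, we follow the quantity $\varphi(Z)=|Z|/\nu(Z)$, which is at least $4m$ initially. The value of $\nu(Z)$ never increases.

\begin{itemize}
\item Rule 1 decreases $\varphi$ by at most 1. By (\ref{eq:blocked}), it is applied at most $2nr^2/\sqrt t\le384\,t^{13/15}$ times.

\item Rule 2 decreases $\varphi$ by at most 2, and is applied at most $m$ times.

\item In Rule 3, the sets $Y$ and $Y'$ are disjoint and nonempty. No edge of $H$ joins $I$ to $Y'$, so $\nu(Y)+\nu(Y')\le\nu(Z)$. Hence Rule 3 strictly decreases $\nu(Z)$, and is applied fewer than $k$ times.

Consider $x\in Z\setminus(Y\cup Y')$. It has an $H$-neighbor in $P$. If no open edge joins it to $P$, then a blocked edge does. If an open edge joins it to $P$, then it has an $H$-neighbor $y\in I$, and the edge $xy$ is blocked because the growth of $P$ has stopped. In both cases, a blocked edge joins $x$ to $P\cup I$. As Rule 1 did not apply, there are at most $2k\sqrt t$ such targets $x$. So the new value of $\varphi$ is at least
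$$\frac{|Y|+|Y'|}{\nu(Y)+\nu(Y')}\ge\frac{|Z|-2k\sqrt t}{\nu(Z)}\ge\varphi(Z)-2k\sqrt t.$$
\end{itemize}

The total decrease of $\varphi$ is at most $384\,t^{13/15}+2m+2t^{7/10}\le3m$. Thus $\varphi(Z)\ge m>2$ throughout, and neither Rule 1 nor Rule 2 can empty $Z$. Since Rules 1 and 3 are applied finitely many times, the algorithm constructs $Q_1,\dots,Q_m$.

\medskip
\noindent\textbf{Step 2: Grouping.}
From now on, $U$ and the blocked edges are those at the end of the algorithm. Let $B_i$ consist of $Q_i$ and the labels of its tree. By Invariants 1 and 2, the sets $B_1,\dots,B_m$ are pairwise disjoint connected sets of $G$, and they are contained in $U$.

By Invariant 3, for distinct $i,j\in[m]$, some edge of $H$ joins $Q_i$ and $Q_j$. Fix one such edge. If it is open, we say that $\{i,j\}$ is \emph{linked}, and denote its label by $w_{ij}$. By (\ref{eq:blocked}), at most $nr^2$ pairs are not linked. For a vertex $w=w_{ij}$, let
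$$J(w)=\{\ell\in[m]: w\in A_x\text{ for some }x\in Q_\ell\}.$$
Then $i,j\in J(w)$ and $|J(w)|\le r$. Moreover, $w\notin U$, and $w$ has a neighbor in $B_\ell$ for every $\ell\in J(w)$.

Order $[m]$ uniformly at random, and cut it into $12t$ consecutive \emph{blocks} of size $s$. A pair of distinct blocks $\{C,C'\}$ is \emph{clean} if the following hold for all distinct $i,j\in C\cup C'$:
\begin{description}
\item[C1.] The pair $\{i,j\}$ is linked.
\item[C2.] The set $J(w_{ij})\setminus\{i,j\}$ is disjoint from $C\cup C'$.
\item[C3.] No block contains two elements of $J(w_{ij})\setminus\{i,j\}$.
\end{description}

Fix two blocks by their places in the order, and fix two of the $2s$ positions in them. Let $i,j$ be the indices that land in these positions. Condition C1 fails with probability at most $nr^2/\binom m2\le16kr^2/m$. Now condition on the values of $i$ and $j$, and suppose that they are linked. Any other given index lands in $C\cup C'$ with probability at most $2s/m$. Any two other given indices land in a common block with probability at most $(s-1)/(m-3)\le2s/m$. So C2 or C3 fails with probability at most $(r+r^2/2)\cdot2s/m\le2r^2s/m$. There are at most $2s^2$ pairs of positions. Hence the two blocks fail to be clean with probability at most
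$$\frac{2s^2(16kr^2+2r^2s)}{12st}\le\frac{3ksr^2+s^2r^2}{t}\le\frac{12\,t^{11/30}+16\,t^{1/3}}{t}\le t^{-1/2}.$$

We fix an order in which at most $t^{-1/2}\binom{12t}{2}\le72\,t^{3/2}$ pairs of blocks are not clean. Let $\Gamma$ be the graph on the $12t$ blocks whose edges are the clean pairs, and let $\Gamma'$ be obtained from $\Gamma$ by deleting its isolated vertices.

We claim that $\Gamma'$ has a $K_t$ minor. This is an easy instance of the known results on minors of dense graphs \cite{Thomason01}, and we give the argument. Call a vertex of $\Gamma$ \emph{full} if it is nonadjacent to at most $24\sqrt t$ other vertices. At least $6t$ vertices are full. Suppose that we have chosen fewer than $t$ disjoint triangles of full vertices, every two of them joined by an edge. At least $3t$ full vertices are unused. Pick three of them uniformly and independently. They fail to form a triangle with probability at most $(24\sqrt t+1)/t$. For a given earlier triangle, none of the three is adjacent to it with probability at most $(8/\sqrt t)^3$. As $(24\sqrt t+1)/t+512/\sqrt t<1$, we can choose one more triangle. The $t$ triangles obtained in this way prove the claim.

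\medskip
\noindent\textbf{Step 3: Contraction.}
We finish by showing that $\Gamma'$ is a minor of $G$. The \emph{inner vertices} of a block $C\in V(\Gamma')$ are the vertices $w_{ij}$ with $i,j\in C$. They are all defined, since $C$ belongs to a clean pair. The \emph{cross vertices} of a clean pair $\{C,C'\}$ are the vertices $w_{ij}$ with $i\in C$ and $j\in C'$. Conditions C2 and C3 have the following consequences.
\begin{itemize}
\item If $w$ is an inner vertex of $C$, then $C$ is the only block that contains two elements of $J(w)$. If $w$ is a cross vertex, then no block contains two elements of $J(w)$. So different blocks have no inner vertex in common, and no inner vertex is a cross vertex.
\item The $s^2$ cross vertices of a clean pair $\{C,C'\}$ are distinct, since $J(w_{ij})\cap(C\cup C')=\{i,j\}$.
\end{itemize}

Each vertex $w$ that is a cross vertex of some clean pair picks $a(w)\in J(w)$ uniformly and independently. For $C\in V(\Gamma')$, let $B_C$ consist of the sets $B_i$ with $i\in C$, the inner vertices of $C$, and all cross vertices $w$ with $a(w)\in C$. The sets $B_C$ are connected in $G$ and pairwise disjoint.

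For a clean pair $\{C,C'\}$, let $E_{CC'}$ be the event that none of its cross vertices $w_{ij}$ has $a(w_{ij})\in\{i,j\}$. If this event does not occur, then some $w_{ij}$ belongs to one of $B_C$ and $B_{C'}$ and has a neighbor in the other. We have
$$\Pr[E_{CC'}]\le(1-2/r)^{s^2}\le \mathrm{e}^{-2s^2/r}\le \mathrm{e}^{-18r^{1/3}}.$$
The event $E_{CC'}$ is determined by the choices of $s^2$ vertices, and each vertex is a cross vertex of at most $\binom r2$ clean pairs. So we may apply Theorem \ref{thm:lll} with
$$D+1\le s^2r^2\le16\,r^{10/3}\le16\,\mathrm{e}^{10r^{1/3}}.$$
Its hypothesis holds, as $16\,\mathrm{e}\cdot \mathrm{e}^{-8r^{1/3}}<1$. Hence there is an outcome in which $B_C$ and $B_{C'}$ are adjacent for every clean pair $\{C,C'\}$. Thus $\Gamma'$, and with it $K_t$, is a minor of $G$. This is the required contradiction.
\qed

\section{Domination, Total Domination \& Hypergraphs}\label{sec:appl}

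\begin{definition}[Total Domination and Open Packing]
Let $G$ be a graph with no isolated vertices. The \emph{total domination number} $\gamma_{\rm tot}(G)$ is the minimum size of a set that meets $N(v)$ for every vertex $v$. The \emph{open packing number} $\rho^{\rm o}(G)$ is the maximum number of vertices with pairwise disjoint open neighborhoods.
\end{definition}

The \emph{incidence graph} of a hypergraph is the bipartite graph that joins each edge to the vertices it contains. We assume that the edges of a hypergraph are nonempty.

\begin{theorem}\label{thm:appl}
There is an absolute constant $C$ such that the following hold for all $t\ge2$. For all large $t$, they hold with $C=1500$.
\begin{enumerate}
\item If $G$ has no $K_t$ minor, then $\gamma(G)\le C\,t\,\rho(G)$.
\item If $G$ has no $K_t$ minor and no isolated vertices, then $\gamma_{\rm tot}(G)\le C\,t\,\rho^{\rm o}(G)$.
\item If the incidence graph of a hypergraph has no $K_t$ minor, then the transversal number of the hypergraph is at most $Ct$ times its matching number.
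\end{enumerate}
\end{theorem}
\begin{proof}
Let $t\ge t_0$. We apply Theorem \ref{thm:main} with $T=V(G)$, taking $A_x=N[x]$ for the first statement and $A_x=N(x)$ for the second. For the third, let $G$ be the incidence graph, let $T$ be the set of edges of the hypergraph, and let $A_x=N(x)$. If $t<t_0$, a graph with no $K_t$ minor has no $K_{t_0}$ minor. So $C=1500\,t_0$ works for all $t$.
\qed
\end{proof}

By linear programming duality, the fractional domination number equals the fractional packing number, and this common value lies between $\rho(G)$ and $\gamma(G)$. This gives the following.

\begin{corollary}
For graphs with no $K_t$ minor, the natural linear programming relaxations of domination and of packing both have integrality gap $O(t)$.
\end{corollary}

To see the connection with \cite{DM}, let $F$ be an $n$-vertex graph with no isolated vertices and no $K_t$ minor, where $t\ge4$. Consider the hypergraph on $E(F)$ that has, for each vertex of $F$, an edge consisting of the edges of $F$ at that vertex. Its incidence graph is a subdivision of $F$, and so has no $K_t$ minor. Its transversal number is at least $n/2$, and its matching number is the independence number $\alpha(F)$. Hence Theorem \ref{thm:appl} gives $\alpha(F)\ge n/(2Ct)$.

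\section{Lower Bound}\label{sec:lower}
Split graphs are known to have unbounded ratio \cite{BCGY}. The following split graphs, built from a standard intersecting family, show that the three bounds of Theorem \ref{thm:appl} have the right order.

\begin{theorem}\label{thm:lower}
For every $t\ge4$, there is a graph $G$ with no $K_t$ minor such that $\rho(G)=\rho^{\rm o}(G)=1$ and $\gamma_{\rm tot}(G)\ge\gamma(G)\ge\lfloor t/2\rfloor$. There is also a hypergraph, whose incidence graph has no $K_t$ minor, with matching number 1 and transversal number $\lfloor t/2\rfloor$.
\end{theorem}
\begin{proof}
Let $K$ be a clique on $k=t-1$ vertices, and let $q=\lfloor k/2\rfloor+1$. We have $2\le q\le k-1$ and $k-q+1=\lfloor t/2\rfloor$. For each $q$-subset $M$ of $K$, add a vertex $v_M$ adjacent to exactly the vertices of $M$. The resulting graph $G$ has treewidth $t-2$, and hence has no $K_t$ minor.

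Any two $q$-subsets of $K$ intersect. Since $q\ge2$ and $k\ge3$, it follows that any two vertices of $G$ have a common neighbor. So $\rho(G)=\rho^{\rm o}(G)=1$.

Let $D$ be a dominating set, and let $j=|D\cap K|$. If $j\ge k-q+1$, there is nothing to prove. Otherwise, $D$ contains $v_M$ for each $q$-subset $M$ of $K\setminus D$. There are $\binom{k-j}{q}\ge k-j-q+1$ such subsets, so $|D|\ge k-q+1$. Finally, $\gamma_{\rm tot}(G)\ge\gamma(G)$ holds by definition.

The hypergraph of all $q$-subsets of $K$ has matching number 1 and transversal number $k-q+1$, and its incidence graph is a subgraph of $G$.
\qed
\end{proof}

\end{document}
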